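\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\1}{\mathbf 1}

\begin{document}

\title[Ant processes and geodesics]{Ant processes with loop erasure\\ and convergence to geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the loop-erased ant process, in which successive random walks between two vertices $N$ and $F$ of a finite graph reinforce their loop erasures. Kious, Mailler and Schapira conjectured that the normalized weights converge almost surely to a limit supported exactly on the geodesics, and proved it for series-parallel graphs. We prove it whenever no subdivision of $K_{3,3}$ passes through an added edge $NF$ and no two geodesics are joined by a rung, and we compute the growth exponent of the other weights. This covers every planar graph with $N$ and $F$ on a common face and a unique geodesic. The first condition is {\em exact}: it holds if and only if the ants find the geodesic in every subdivision of the graph that has only one. We also prove the conjecture on {\em every} graph in which $N$ and $F$ are at distance at most two. This settles the open case of the losange, whose middle edge turns out to have weight of order $n/\ln n$.
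\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\emph{Path formation by reinforcement} is the mechanism by which a frequently used route becomes more likely to be used again (see \cite{Pem} for reinforced processes in general). Its standard illustration is a colony of ants, which locates short routes to food using only pheromone trails. A model of this kind is an urn whose colors are the edges of a graph. Since each ant reinforces a whole path, it makes a \emph{multiple drawing of random size}.
\smallskip

Such a model was introduced by Kious, Mailler and Schapira \cite{KMS}. Ants perform weighted random walks from a nest $N$ to a food source $F$, one after the other, and each of them reinforces the loop erasure of its reversed trajectory. Conjecture~1.1(1) of \cite{KMS} states that the weights divided by the number of ants converge almost surely, with a positive limit exactly on the edges of the geodesics from $N$ to $F$. It is proved there for series-parallel graphs, by induction on their structure. The simplest remaining graph is the \emph{losange}, a square with one diagonal. It is treated in \cite{KMS} for another reinforcement rule and explicitly left open for the loop-erased one. A rule that reinforces the whole trace is studied in \cite{KMS2}, and a version with two nests in \cite{MV}.
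\smallskip

The closest recent work is by Armfield and Mailler \cite{AM}. They erase loops in chronological order, which gives the same law for the weights. They show that the ants find the shortest paths on simple graphs where $N$ and $F$ are at distance two, and they leave the convergence of the process as an open problem. There is also a deterministic relative, the Physarum dynamics, in which edges are reinforced by the electrical current. It converges to shortest paths on planar graphs with both terminals on one face \cite{MO}, and in fact on all graphs \cite{BMV}. The ants differ from it because a loop-erased walk may cross an edge against the current.
\smallskip

In this paper we determine the graph topologies on which the ants always find a unique geodesic, and we complete the case of distance two. Let $G^+$ be the graph $G$ with one more edge joining $N$ and $F$.
\begin{itemize}
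\item The conjecture holds if no subdivision of $K_{3,3}$ in $G^+$ contains the added edge and no two geodesics are joined by a rung (Theorem~\ref{th-top}). This includes the series-parallel theorem of \cite{KMS}, and all graphs with a unique geodesic and $G^+$ planar.
\item The conjecture holds on every graph in which $N$ and $F$ are at distance at most two (Theorem~\ref{th-two}). This answers the questions of \cite{KMS} and \cite{AM} recalled above. On the losange, the normalized weight of the diagonal decays like $1/\ln n$ (Proposition~\ref{prop-los}). The authors of \cite{KMS} had suspected that the decay might not be polynomial.
\item The condition on $K_{3,3}$ is \emph{necessary and sufficient} for the ants to find the geodesic in all subdivisions of $G$ that have a unique one (Corollary~\ref{cor-iff}). In particular, some restriction on the graph is needed in the conjecture.
\end{itemize}
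We do not treat the other reinforcement rules, and convergence of the weights on a general graph remains open.
\smallskip

The starting point is the way Crimaldi, Louis and Minelli \cite{CLM} compare two colors in an urn with random multiple drawing, building on \cite{MF,PV}. If $H_n$ and $K_n$ are the two counts, they show that $\ln(H_n/K_n)$ converges when the mean reinforcements are equal, and that $K_n$ is dominated by a power of $H_n$ smaller than one when $H_n$ has the larger mean. We apply this comparison to sums of logarithms of weights along paths, which are also a familiar tool for the Physarum dynamics \cite{BMV}. For certain paths, which we call \emph{one-way}, these sums all have the same drift. Such a path therefore behaves like a color whose mean reinforcement is the inverse of its length. Which paths are one-way depends on which edges are currently heavy. We handle this by a fluid limit, in the sense of queueing theory \cite{Dai}, taken on a logarithmic scale. One-way paths are then supplied by Tutte's non-separating cycles \cite{Tutte}, whose link with planarity is classical \cite{Tutte,Kel}.
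\smallskip

Section~\ref{sec-model} defines the process. Section~\ref{sec-res} contains the results and their proofs, and Section~\ref{sec-ex} gives examples. Two appendices contain the graph-theoretic lemmas and the known results that we use.

\section{The model}\label{sec-model}

Let $G=(V,E)$ be a finite connected graph without loops, possibly with multiple edges, and let $N\ne F$ be two vertices. A \emph{route} is a self-avoiding path from $N$ to $F$, identified with its set of edges. We write $L$ for the minimal length of a route. Routes of length $L$ are \emph{geodesics}, and $D$ is their union. The weights $W(n)=(W_e(n))_{e\in E}$ are defined as follows, where $\F_n$ is the history of the first $n$ ants.
\begin{itemize}
\item[(A1)] $W_e(0)=1$ for every edge $e$.
\item[(A2)] Given $\F_n$, ant $n+1$ performs the random walk with conductances $W(n)$, started at $N$ and stopped at $F$.
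\item[(A3)] It then returns to $N$, leaving each vertex by the edge through which it first entered it. This defines a route $\Gamma_{n+1}$, and $W_e(n+1)=W_e(n)+\1_{\{e\in\Gamma_{n+1}\}}$.
\end{itemize}
The conjecture of \cite{KMS} is the following property.
\begin{itemize}
\item[(P)] Almost surely, $W_e(n)/n\to\chi_e$ for all $e\in E$, where $\chi_e>0$ for $e\in D$ and $\chi_e=0$ for $e\notin D$.
\end{itemize}
If there is a unique geodesic $\gamma$, then (P) means that $W(n)/n\to\1_\gamma$ almost surely.

By Theorem~\ref{th-trees}, given $\F_n$, the route $\Gamma_{n+1}$ is distributed as the path from $N$ to $F$ in the random spanning tree with weights $W(n)$. Edges lying on no route do not affect this law and are never reinforced. We therefore assume that every edge lies on a route.

Consider the spanning forests made of two trees $T_N\ni N$ and $T_F\ni F$. Let $\PP_n$ give to each of them a probability proportional to the product of the weights $W_e(n)$ of its edges, and let $\EE_n$ be the corresponding expectation. Let $\partial$ be the set of edges with one end in each tree. Let $R_n$ be the effective resistance between $N$ and $F$ for the conductances $W(n)$. Deleting $e$ is a bijection from the spanning trees whose route contains $e$ to the forests with $e\in\partial$. Hence Kirchhoff's formula gives
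\begin{equation}\label{eq-basic}
P(e\in\Gamma_{n+1}\,|\,\F_n)=W_e(n)\,R_n\,\PP_n(e\in\partial).
\end{equation}
We set $A_n=\sum_{j<n}R_j$. The letter $C$ denotes constants depending only on $G$, while constants in $O(\cdot)$ may be random. Since there are finitely many routes, one of them has received a fixed fraction of the reinforcements, and so
\begin{equation}\label{eq-R}
R_n\le C/(n+1).
\end{equation}

Finally, we need some terminology. A \emph{subnetwork} is a non-empty union $S$ of routes. Split the vertices of $S$ into two sets, containing $N$ and $F$ respectively and both connected in $S$. The edges of $S$ joining the two sets form a \emph{cut} of $S$. A route contained in $S$ is \emph{one-way in $S$} if it has exactly one edge in every cut of $S$. A route meets a cut in an odd number of edges, so routes of length at most two are always one-way.

A \emph{subdivided losange} consists of two routes, its \emph{sides}, and a further path, its \emph{rung}. The sides share an initial and a final segment, possibly reduced to $N$ and $F$, and are otherwise disjoint. The rung joins a vertex lying only on the first side to a vertex lying only on the second, and has no other vertex on either side.

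\section{Asymptotic results}\label{sec-res}

Let $G^+$ be $G$ with a new edge $e_0$ joining $N$ and $F$. We introduce two conditions.
\begin{itemize}
\item[(H1)] No subdivision of $K_{3,3}$ in $G^+$ contains $e_0$.
\item[(H2)] No subdivided losange in $G$ has two geodesics as its sides.
\end{itemize}
We will prove (P) in the following cases:
\begin{itemize}
\item[1)] (H1) and (H2) hold;
\item[2)] $L\le 2$.
\end{itemize}
The first three lemmas hold on every graph.

\begin{lemma}\label{lem-log}
Almost surely, for every $\pi\subset E$, the sequence
\[
\sum_{e\in\pi}\ln W_e(n)-\sum_{j<n}R_j\,\EE_j|\pi\cap\partial|
\]
converges to a finite limit. In particular, for every route $\pi$,
\begin{equation}\label{eq-route}
\sum_{e\in\pi}\ln W_e(n)\ge A_n-O(1).
\end{equation}
\end{lemma}

\begin{proof}
Let $(U_n)$ be an adapted process with values in the positive integers and increments $\xi_j=U_{j+1}-U_j\in\{0,1\}$. The sum $\sum_{j<n}\xi_j/U_j$ equals $\sum_{U_0\le k<U_n}1/k$, so it differs from $\ln U_n$ by a convergent sequence. The martingale $\sum_{j<n}(\xi_j-E[\xi_j|\F_j])/U_j$ has second moment at most $E[\sum_j\xi_j/U_j^2]\le\sum_k k^{-2}$, so it converges. Thus
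\begin{equation}\label{eq-count}
\ln U_n-\sum_{j<n}\frac{E[\xi_j|\F_j]}{U_j}\quad\text{converges almost surely.}
\end{equation}
Take $U=W_e$, use \eqref{eq-basic} and sum over $e\in\pi$. For \eqref{eq-route}, note that every route meets $\partial$.
\end{proof}

For a subnetwork $S$, set $\kappa_n(S)=\max_{e\notin S}W_e(n)/\min_{e\in S}W_e(n)$, with $\kappa_n(E)=0$.

\begin{lemma}\label{lem-light}
The walk with conductances $W(n)$, started at a vertex of $S$ and stopped on $\{N,F\}$, crosses an edge outside $S$ with probability at most $C\kappa_n(S)$. If $\pi$ is one-way in $S$, then
\[
1\le \EE_n|\pi\cap\partial|\le 1+C\kappa_n(S).
\]
\end{lemma}

\begin{proof}
Let $x$ be the starting point. Let $g(x,v)$ be the expected number of steps taken from $v$, divided by the total weight at $v$. By reversibility, $g(x,v)\le g(x,x)$. Moreover $g(x,x)$ is the effective resistance between $x$ and $\{N,F\}$, which is at most $|E|/\min_{e\in S}W_e(n)$. An edge $e=vv'$ is crossed $W_e(n)(g(x,v)+g(x,v'))$ times on average, and the first claim follows.

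By Wilson's algorithm, with probability at least $1-C\kappa_n(S)$ every vertex of $S$ is joined to $N$ or $F$ by a path of the forest lying in $S$. On this event $\partial\cap S$ is a cut of $S$, so $|\pi\cap\partial|=1$.
\end{proof}

\begin{lemma}\label{lem-limit}
Suppose that, almost surely, only $o(n)$ of the routes $\Gamma_1,\dots,\Gamma_n$ are not geodesics, and $\sum_{e\in\gamma}\ln(W_e(n)/n)$ has a finite limit for every geodesic $\gamma$. Then {\rm(P)} holds.
\end{lemma}

\begin{proof}
Let $w$ and $w'$ be limit points of $W(n)/n$. Both are convex combinations of the vectors $\1_\gamma$, with $\gamma$ a geodesic, so they vanish outside $D$. By the second assumption they are positive on $D$, and $\sum_{e\in\gamma}(\ln w_e-\ln w'_e)=0$ for every geodesic $\gamma$. Since $w-w'$ is a linear combination of the $\1_\gamma$, we get
\[
\sum_{e\in D}(w_e-w'_e)(\ln w_e-\ln w'_e)=0 .
\]
All the terms are non-negative, so $w=w'$.
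\end{proof}

\subsection{Almost sure convergence under the topological conditions}

\begin{theorem}\label{th-top}
In case 1), property {\rm(P)} holds. Moreover, if $D\ne E$, then
\[
\frac{\ln\max_{e\notin D}W_e(n)}{\ln n}\stackrel{a.s.}{\longrightarrow}
\theta:=\max_{\pi\not\subset D}\frac{(L-|\pi\cap D|)^+}{|\pi\setminus D|}<1,
\]
where $\pi$ ranges over the routes not contained in $D$.
\end{theorem}

\begin{remark}
Condition (H1) holds when $G^+$ is planar, that is, when $G$ can be drawn in the plane with $N$ and $F$ on a common face. Condition (H2) holds when the geodesic is unique. For a series-parallel graph, $G^+$ contains no subdivision of $K_4$, so both conditions hold.
\end{remark}

\begin{remark}
If $G$ consists of two disjoint routes of lengths $L<L'$, their conductances form a two-color urn with reinforcements $1/L$ and $1/L'$. In this case $\theta=L/L'$ is the ratio of the two reinforcements, which is the threshold exponent for the dominated color in \cite{CLM}.
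\end{remark}

\begin{proof}
We have $\theta<1$ because a route not contained in $D$ is longer than $L$. Fix an outcome for which the conclusion of Lemma~\ref{lem-log} holds. The rest of the argument is deterministic.
\smallskip

\noindent{\em Step 1: limit profiles.} For $n\ge2$ and $s\in[0,1]$, set
\[
\lambda^n_e(s)=\frac{\ln W_e(\lfloor n^s\rfloor)}{\ln n},\qquad
a^n(s)=\frac{A_{\lfloor n^s\rfloor}}{\ln n}.
\]
These functions are non-decreasing. By Lemma~\ref{lem-log} and \eqref{eq-R}, their increments over $[s,t]$ are at most $C(t-s)+O(1/\ln n)$. So every sequence of values of $n$ has a subsequence along which they converge uniformly to Lipschitz functions $\lambda_e$ and $a$ vanishing at $0$. Fix such a subsequence. Since $W_e(j)\le j+1$, and by \eqref{eq-route},
\begin{equation}\label{eq-profile}
\lambda_e(s)\le s,\qquad \sum_{e\in\pi}\lambda_e(s)\ge a(s)\quad\text{for every route }\pi.
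\end{equation}

Let $s\in(0,1)$ be a point where all these functions are differentiable. For $0<t\le s$, put $S=\{e:\lambda_e(s)\ge t\}$. We claim that $S$ is a subnetwork and that
\begin{equation}\label{eq-key}
\sum_{e\in\pi}\lambda'_e(s)=a'(s)\qquad\text{for every route $\pi$ that is one-way in $S$.}
\end{equation}

Indeed, $W_e-1$ is the sum, over the finitely many routes through $e$, of the number of times each was reinforced. So every $e\in S$ lies on a route all of whose edges $e'$ satisfy $\lambda_{e'}(s)\ge\lambda_e(s)$. For the same reason, some route has $\lambda_{e'}(s)=s$ on all its edges. Hence $S$ is a subnetwork.

By continuity and uniform convergence, there are $\eta>0$ and an interval $I$ around $s$ such that $\kappa_j(S)\le n^{-\eta}$ for all $j=\lfloor n^u\rfloor$ with $u\in I$, once $n$ is large in the subsequence. Lemmas~\ref{lem-log} and~\ref{lem-light} then show that $\sum_{e\in\pi}\lambda_e-a$ is constant on $I$. This proves \eqref{eq-key}.
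\smallskip

\noindent{\em Step 2: the geodesics.} Take $t=s$. For $e\in S$, the non-negative function $u\mapsto u-\lambda_e(u)$ vanishes at $s$, so $\lambda'_e(s)=1$. By Lemma~\ref{lem-oneway}, $S$ has a one-way route $\pi$, and \eqref{eq-key} gives $a'(s)=|\pi|\ge L$. This holds for almost every $s$, so $a(s)\ge Ls$ on $[0,1]$. Applying \eqref{eq-profile} to each geodesic, we obtain
\[
a(s)=Ls,\qquad \lambda_e(s)=s\quad\text{for all }e\in D\text{ and }s\in[0,1].
\]

\noindent{\em Step 3: the other edges.} Suppose $D\ne E$ and let $M=\max_{e\notin D}\lambda_e$, which is Lipschitz. Let $s$ be as in Step~1, with $M$ also differentiable at $s$. If $M(s)=0$, then $M'(s)=0$.

If $M(s)>0$, take $t=M(s)$, so that $S$ strictly contains $D$. For $e\in S\setminus D$, the non-negative function $M-\lambda_e$ vanishes at $s$, so $\lambda'_e(s)=M'(s)$. By Lemma~\ref{lem-geo}, $S$ has a one-way route $\pi\not\subset D$. Now \eqref{eq-key} reads
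\[
|\pi\cap D|+|\pi\setminus D|\,M'(s)=L .
\]
Thus $M'\le\theta$ almost everywhere, and $M(1)\le\theta$. Conversely, \eqref{eq-profile} gives $|\pi\cap D|+|\pi\setminus D|M(1)\ge L$ for every route $\pi$, so $M(1)\ge\theta$.

The values at $s=1$ do not depend on the subsequence. Therefore $W_e(n)=n^{1+o(1)}$ for $e\in D$, and $\max_{e\notin D}W_e(n)=n^{\theta+o(1)}$.
\smallskip

\noindent{\em Step 4: convergence.} Fix $0<\eta<1-\theta$, with $\theta=0$ if $D=E$. Then $\kappa_n(D)=O(n^{-\eta})$. By Lemma~\ref{lem-geo}, a route that is not a geodesic has an edge outside $D$, so there are $O(n^{1-\eta})$ such routes among $\Gamma_1,\dots,\Gamma_n$. By the same lemma, every geodesic $\gamma$ is one-way in $D$. Lemmas~\ref{lem-log} and~\ref{lem-light}, with \eqref{eq-R}, then imply that
\begin{equation}\label{eq-conv}
\sum_{e\in\gamma}\ln W_e(n)-A_n\quad\text{converges.}
\end{equation}

For $1\le k\le L$, let $E_k$ be the set of edges joining a vertex at distance $k-1$ from $N$ to a vertex at distance $k$. These sets are disjoint and each separates $N$ from $F$. A geodesic has exactly one edge in $E_k$, so the total weight of $E_k$ is at most $n+O(n^{1-\eta})$. The Nash-Williams inequality gives $R_n\ge L/n-O(n^{-1-\eta})$.

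Hence $A_n-L\ln n$ is the sum of a non-decreasing sequence and a convergent one. It is bounded above by \eqref{eq-conv}, because $W_e(n)\le n+1$, and so it converges. Using \eqref{eq-conv} again, we see that Lemma~\ref{lem-limit} applies.
\end{proof}

\subsection{Almost sure convergence at distance at most two}

\begin{theorem}\label{th-two}
In case 2), property {\rm(P)} holds.
\end{theorem}

\begin{remark}
Neither (H1) nor (H2) is assumed here. The bound on $L$ cannot be improved: see Example~3 in Section~\ref{sec-ex}.
\end{remark}

\begin{proof}
Every geodesic is one-way in $G$, so \eqref{eq-conv} holds by Lemma~\ref{lem-log}. Let $d$ be the maximal degree of $G$.

We first treat $L=2$. Call an edge \emph{inner} if it is incident to neither $N$ nor $F$. The edges at $N$ and the edges at $F$ form disjoint sets, with total weights $n+\deg N$ and $n+\deg F$. Put
\[
\Delta_n=R_n-\frac1{n+\deg N}-\frac1{n+\deg F}.
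\]
Let $h_x$ be the probability that the walk from $x$ with conductances $W(n)$ reaches $F$ before $N$. The unit current has energy $R_n$, and the edge $e=xy$ contributes $W_e(n)R_n^2(h_x-h_y)^2$ to it. By the Cauchy--Schwarz inequality, the edges at $N$ contribute at least $1/(n+\deg N)$, and similarly at $F$. Hence $\Delta_n\ge0$ and
\begin{equation}\label{eq-energy}
W_e(n)R_n^2(h_x-h_y)^2\le\Delta_n\qquad\text{for every inner edge }e=xy .
\end{equation}
The sequence $A_n-2\ln n-\sum_{j<n}\Delta_j$ converges, and $A_n\le2\ln n+O(1)$ by \eqref{eq-route}. Therefore
\begin{equation}\label{eq-sum}
\sum_n\Delta_n<\infty\quad\text{almost surely.}
\end{equation}
By \eqref{eq-conv}, $\sum_{e\in\gamma}\ln(W_e(n)/n)$ then converges for every geodesic $\gamma$. A route that is not a geodesic contains an inner edge. By Lemma~\ref{lem-limit}, it remains to show that $w_n:=W_e(n)/(n+1)$ tends to $0$ for every inner edge $e=xy$.

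From either end of $e$, the walk steps along $e$ with probability at least $\rho:=w_n/d\le1$. Run Wilson's algorithm first from $x$ and then from $y$. To have $x\in T_N$ and $y\in T_F$, the first walk must end at $N$, and the second must reach $F$ without visiting $N$ or $x$. Hence
\[
\PP_n(x\in T_N,\ y\in T_F)\le(1-h_x)(h_y-\rho h_x).
\]
Add the symmetric bound and write $\alpha=h_x-\frac12$, $\beta=h_y-\frac12$. We get
\[
\PP_n(e\in\partial)\le\tfrac12-2\alpha\beta-\rho\bigl(\tfrac12-\alpha^2-\beta^2\bigr)
\le\frac{1-\rho}2+(h_x-h_y)^2 .
\]
We also have $1/(d(n+1))\le R_n\le 2/(n+1)+\Delta_n$. Together with \eqref{eq-basic} and \eqref{eq-energy}, this yields
\[
P(e\in\Gamma_{n+1}\,|\,\F_n)\le w_n(1-\rho)+2d(n+1)\Delta_n .
\]
Since $w_{n+1}-w_n=(\1_{\{e\in\Gamma_{n+1}\}}-w_n)/(n+2)$, it follows that
\[
E[w_{n+1}\,|\,\F_n]\le w_n-\frac{w_n^2}{d(n+2)}+2d\Delta_n .
\]
By \eqref{eq-sum} and Theorem~\ref{th-RS}, $w_n$ converges and $\sum_nw_n^2/n<\infty$ almost surely. The limit is therefore $0$.

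Now let $L=1$. Let $U_n$ be $d$ plus the number of non-geodesic routes among $\Gamma_1,\dots,\Gamma_n$, and let $R'_n\in(0,\infty]$ be the effective resistance of the edges outside $D$. Among these edges, those at $N$ and those at $F$ form disjoint sets, each of total weight at most $U_n$. So $R'_n\ge2/U_n$, and $U$ increases at step $n+1$ with probability $R_n/R'_n\le R_nU_n/2$. By \eqref{eq-count} and \eqref{eq-route},
\[
\ln U_n\le \tfrac12A_n+O(1)\le\tfrac12\ln n+O(1).
\]
Thus $\sum_{e\in D}W_e(n)/n\to1$. By \eqref{eq-conv}, the ratio of any two weights in $D$ has a positive finite limit, and (P) follows.
\end{proof}

The losange is the graph with edges $Nx$, $xF$, $Ny$, $yF$ and $xy$.

\begin{proposition}\label{prop-los}
On the losange, almost surely, $W_{Nx}(n)/n$ and $W_{xF}(n)/n$ converge to the same limit $\chi\in(0,1)$, the sequences $W_{Ny}(n)/n$ and $W_{yF}(n)/n$ converge to $1-\chi$, and
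\[
W_{xy}(n)\sim 2\chi(1-\chi)\,\frac{n}{\ln n}.
\]
\end{proposition}

\begin{proof}
The first statements follow from Theorem~\ref{th-two}. Let $p_n,q_n,w_n$ be the weights of $Nx$, $xF$, $xy$ divided by $n+2$, and note that $|p_n-q_n|\le w_n$. Enumerating the eight spanning trees gives
\[
P(xy\in\Gamma_{n+1}\,|\,\F_n)=w_n\,\frac{p_n(1-q_n)+q_n(1-p_n)}{p_n(1-p_n)+q_n(1-q_n)+w_n}=w_n(1-\varepsilon_n),
\]
where
\[
\varepsilon_n=\frac{w_n-(p_n-q_n)^2}{p_n(1-p_n)+q_n(1-q_n)+w_n}\sim\frac{w_n}{2\chi(1-\chi)} .
\]
Put $u_n=\exp\bigl(\sum_{j<n}\varepsilon_j/(j+2)\bigr)$. By \eqref{eq-count}, $u_nw_n$ converges to some $r\in(0,\infty)$. Hence
\[
u_{n+1}-u_n\sim\frac{u_n\varepsilon_n}{n}\sim\frac{r}{2\chi(1-\chi)\,n}.
\]
Summing gives $u_n\sim r\ln n/(2\chi(1-\chi))$, and the result follows from $w_n\sim r/u_n$.
\end{proof}

\subsection{Necessity of the first topological condition}

\begin{theorem}\label{th-nec}
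If {\rm(H1)} fails, then $G$ has a subdivision with a unique geodesic $\gamma$ on which the event $\{W(n)/n\to\1_\gamma\}$ has probability zero.
\end{theorem}

Condition (H1) is invariant under subdivision of the edges of $G$. Theorems~\ref{th-top} and~\ref{th-nec} therefore give the following criterion.

\begin{corollary}\label{cor-iff}
Property {\rm(P)} holds on every subdivision of $G$ having a unique geodesic if and only if $G$ satisfies {\rm(H1)}.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{th-nec}]
Take a subdivision of $K_{3,3}$ through $e_0$ and remove $e_0$. What remains is a subnetwork $S$ made of:
\begin{itemize}
\item six \emph{nodes} $a,x_1,x_2,y_1,y_2,b$;
\item eight paths $ax_i$, $x_iy_j$, $y_jb$, which we call \emph{branches};
\item two paths, possibly trivial, from $N$ to $a$ and from $b$ to $F$, of total length $k\le|E|$.
\end{itemize}
Fix an integer $\ell\ge\max(5^6,4|E|+1)$. Replace every edge on a branch by a string of at least four edges, so that the branch $x_1y_1$ has length $\ell-1$ and the other seven have length $\ell$. Put $L=k+3\ell-1$, and replace every edge outside $S$ by a string of $4L$ edges. We keep the name $S$ in the subdivided graph.

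Let $\pi_{ij}$ be the route in $S$ whose nodes are $a,x_i,y_j,b$. Then $\gamma=\pi_{11}$ is the unique geodesic and has length $L$, while the other three $\pi_{ij}$ have length $L+1$.

Suppose that $W(n)/n\to\1_\gamma$ and that the conclusion of Lemma~\ref{lem-log} holds. We derive a contradiction. The series bound along $\gamma$ and the Nash-Williams inequality give $nR_n\to L$, so $A_n\sim L\ln n$.
\smallskip

\noindent{\em Step 1: the edges outside $S$ are negligible.} The edges of a string have equal weights, and $\partial$ contains at most one of them. Lemma~\ref{lem-log}, applied to a string outside $S$, gives $W_e(n)\le n^{1/4+o(1)}$ for $e\notin S$. On the other hand, \eqref{eq-route} gives
\[
\sum_{e\in\pi_{ij}}\bigl(\ln(n+1)-\ln W_e(n)\bigr)\le(1+o(1))\ln n .
\]
The terms are non-negative, and those on the branches come in groups of at least four equal ones. So $W_e(n)\ge n^{3/4-o(1)}$ on the branches. The remaining edges of $S$ lie on $\gamma$. Hence $\kappa_n(S)\to0$.

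Moreover, only $n^{1/4+o(1)}$ of the first $n$ routes leave $S$. So every edge of a branch has weight $(1+o(1))U$, where $U$ is the number of these routes that stay in $S$ and use that branch.

Consider the three numbers $U$ at the node $x_2$. Each is at most the sum of the other two, so at least two of them are at least a quarter of the total. Call the corresponding branches \emph{large at $x_2$}. In the same way, at least two branches are large at $y_2$.
\smallskip

\noindent{\em Step 2: the routes $\pi_{ij}$ are crossed repeatedly.} Consider the three pairs of itineraries
\begin{align*}
x_2\to y_1\to b\to F\quad&\text{and}\quad y_2\to x_1\to a\to N,\\
x_2\to y_2\to b\to F\quad&\text{and}\quad y_1\to x_1\to a\to N,\\
x_1\to y_1\to b\to F\quad&\text{and}\quad y_2\to x_2\to a\to N.
\end{align*}
Each of the three ways of leaving $x_2$ occurs in exactly one pair, and the same holds for $y_2$. So in some pair the steps from $x_2$ and from $y_2$ both follow large branches. Choose such a pair, and let $x_i$ and $y_j$ be its starting points.

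Observe the walk on $S$ at its successive visits to distinct points among the nodes, $N$ and $F$. For large $n$, each step of the chosen pair has probability at least $1/5$. For the steps from $x_2$ and $y_2$, this follows from the choice of the pair. The other steps run along $\gamma$, whose edges have weight $(1+o(1))n$ while all other edges have weight $o(n)$. Since $k\le\ell$, each of them has probability at least $1/3$.

Now run Wilson's algorithm first from $x_i$ and then from $y_j$. By Lemma~\ref{lem-light}, the two walks stay in $S$ with probability $1-o(1)$. If they follow the two itineraries, the second walk does not meet the loop erasure of the first, because the itineraries have no node in common. Therefore
\[
\PP_n(x_i\in T_F,\ y_j\in T_N)\ge5^{-6}-o(1).
\]
On this event, $\pi_{ij}$ has at least three edges in $\partial$. It follows that
\[
\sum_{i,j}\EE_n|\pi_{ij}\cap\partial|\ge4+2\cdot5^{-6}-o(1).
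\]

\noindent{\em Step 3: conclusion.} Sum Lemma~\ref{lem-log} over the four routes $\pi_{ij}$, whose total length is $4L+3$. Since $W_e(n)\le n+1$ and $nR_n\to L$, we obtain $4L+3\ge(4+2\cdot5^{-6})L$. This is false, because $L>2\cdot5^6$.
\end{proof}

\section{Examples}\label{sec-ex}

\noindent\textbf{Example 1.} Let $G$ be the rectangle $\{0,\dots,L\}\times\{-m,\dots,m\}$ of the square lattice, with $m\ge1$, $N=(0,0)$ and $F=(L,0)$. Then $G^+$ is planar and the horizontal segment is the only geodesic, so Theorem~\ref{th-top} applies. Any other route that misses $k\le L$ edges of the segment has at least $k+2$ edges outside it. The route along an adjacent row attains this bound with $k=L$. Hence the heaviest edge off the segment has weight $n^{L/(L+2)+o(1)}$.
\smallskip

\noindent\textbf{Example 2.} Planarity is not necessary. If $G$ is a subdivision of $K_5$ with the edge $NF$ removed, then $G^+$ is not planar but satisfies (H1). The ants find the geodesic whenever it is unique.
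\smallskip

\noindent\textbf{Example 3.} Let $G$ consist of two disjoint routes $Nxx'F$ and $Nyy'F$ and the edge $xy$. Here $L=3$, (H1) holds and (H2) fails. Suppose that the convergence in (P) occurs. Then the three edges of each route have the same positive limit, and $nR_n\to3$. Under $\PP_n$, the vertices $x$ and $y$ belong to $T_F$ asymptotically independently, each with probability $1/3$. So $\PP_n(xy\in\partial)\to4/9$, and Lemma~\ref{lem-log} gives $\ln W_{xy}(n)\sim\frac43\ln n$, which is impossible. Thus (H2) cannot be removed from Theorem~\ref{th-top}, and Theorem~\ref{th-two} does not extend to $L=3$.

\appendix

\section{Technical results}

In this appendix, a \emph{network} is a graph with two terminals that is the union of its routes. Every subnetwork of a graph satisfying (H1) is a network satisfying (H1).

\begin{lemma}\label{lem-oneway}
Let $S$ be a network satisfying {\rm(H1)}. Then either every route of $S$ is one-way in $S$, or $S$ contains a subdivided losange both of whose sides are one-way in $S$. In particular, $S$ has a one-way route.
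\end{lemma}

\begin{proof}
We use induction on the number of edges. The claim is clear if $S$ has at most two. Otherwise $S^+$ is 2-connected and has at least four edges, and there are two possibilities.
\smallskip

\noindent{\em (a) $S^+$ is simple and 3-connected.} Let $K$ be an induced non-separating cycle of $S^+$ through $e_0$. We show that the route $K\setminus\{e_0\}$ is one-way.

Suppose that some cut of $S$ contains more than one of its edges, and color the two sides of the cut red and blue. Then $K$ has at least two maximal red arcs. The red side is connected, so there is a red path $P$ joining two different red arcs, with no other vertex on $K$. The ends of $P$ divide $K$ into two open arcs, both containing blue vertices. The blue side is connected, so there is a blue path $Q$ joining these two arcs, with no other vertex on $K$.

The paths $P$ and $Q$ are disjoint and their ends alternate on $K$. Both have interior vertices, because $K$ is induced. Since $K$ is non-separating, some path avoiding $K$ joins the interiors of $P$ and $Q$ and meets $P\cup Q$ only at its ends. Together with $K$, $P$ and $Q$, it forms a subdivision of $K_{3,3}$ containing $e_0$. This contradicts (H1).

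By Theorem~\ref{th-tutte}, $S$ therefore has two one-way routes that share only $N$ and $F$. Both have interior vertices, since $S^+$ is simple. By 3-connectivity, their interiors are joined by a path avoiding $N$ and $F$. A shortest such path is a rung.
\smallskip

\noindent{\em (b) Otherwise,} the edges of $S^+$ split into two sets, each with at least two edges, that have exactly two vertices $v,v'$ in common. Let $S'$ be the set not containing $e_0$. It is a network with terminals $v,v'$. Let $S_0$ be the network obtained from $S$ by replacing $S'$ with a single edge $e=vv'$. Both have fewer edges than $S$.

Both also satisfy (H1). For $S_0$, replace $e$ by a route of $S'$. For $S'$, replace its added edge by the rest of a cycle of $S_0^+$ through $e$ and $e_0$. In either case, a forbidden subdivision would produce one in $S^+$.

Every cut of $S$ induces a cut of $S_0$. If $v$ and $v'$ are on the same side, then all of $S'$ is on that side. If not, the cut restricts to a cut of $S'$. Hence a route of $S$ is one-way as soon as its image in $S_0$ is one-way and its part in $S'$, if any, is one-way in $S'$.

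We now apply the induction hypothesis. If $S_0$ contains a subdivided losange with one-way sides, replace $e$, wherever it is used, by a fixed one-way route of $S'$. If not, all routes of $S_0$ are one-way. If then $S'$ contains a subdivided losange with one-way sides, insert it in place of $e$ in a route of $S_0$ through $e$. In the remaining case, all routes of $S_0$ and of $S'$ are one-way, and so are all routes of $S$.
\end{proof}

\begin{lemma}\label{lem-geo}
Assume {\rm(H1)} and {\rm(H2)}. Then every route contained in $D$ is a geodesic and is one-way in $D$. Moreover, every subnetwork $S$ strictly containing $D$ has a one-way route that is not contained in $D$.
\end{lemma}

\begin{proof}
For $0\le k<L$, the vertices of $D$ at distance at most $k$ from $N$ form one side of a cut of $D$. These $L$ cuts partition the edges of $D$, so a route that is one-way in $D$ is a geodesic. By (H2), the second alternative of Lemma~\ref{lem-oneway} is then impossible for $D$. This proves the first claim.

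Now apply Lemma~\ref{lem-oneway} to $S$. In the first alternative, take a route through an edge of $S\setminus D$. In the second, (H2) implies that one of the two sides is not a geodesic. By the first claim, that side is not contained in $D$.
\end{proof}

\section{Some auxiliary results}

We state the known results used above. In a finite connected graph with positive conductances, the \emph{weight} of a set of edges is the product of their conductances. The \emph{random spanning tree} is chosen with probability proportional to its weight.

\begin{theorem}[see {\cite[Chapters 2 and 4]{LP}}]\label{th-trees}
The following hold.
\begin{itemize}
\item[(i)] {\rm(Aldous--Broder)} The edges through which a random walk first enters each vertex, other than its starting point, form the random spanning tree.
\item[(ii)] {\rm(Wilson)} Start from a root. Taking the vertices in any order, run an independent walk from each one until it hits the part already built, and add its chronological loop erasure. The result is the random spanning tree. Starting from the two roots $N$ and $F$, the result is the two-tree forest of Section~\ref{sec-model}.
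\item[(iii)] {\rm(Kirchhoff)} The effective resistance between $N$ and $F$ is the total weight of the spanning two-tree forests separating them, divided by the total weight of the spanning trees.
\item[(iv)] {\rm(Nash-Williams)} If disjoint sets of edges, each separating $N$ from $F$, have total conductances $c_1,\dots,c_k$, then this resistance is at least $\sum_i1/c_i$.
\end{itemize}
\end{theorem}

\begin{theorem}[\cite{RS}]\label{th-RS}
Let $X_n,Y_n,Z_n$ be non-negative and adapted, with $E[X_{n+1}|\F_n]\le X_n-Y_n+Z_n$. Almost surely on the event $\{\sum_nZ_n<\infty\}$, the sequence $X_n$ converges and $\sum_nY_n<\infty$.
\end{theorem}

A cycle is \emph{induced} if it has no chord, and \emph{non-separating} if deleting its vertices leaves a connected graph.

\begin{theorem}[\cite{Tutte}]\label{th-tutte}
In a simple 3-connected graph, every edge lies on two induced non-separating cycles that have only this edge and its ends in common.
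\end{theorem}

\end{document}
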